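\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\p{\mathfrak{p}}
\def\E{\mathsf{E}}
\newcommand{\lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{emb.dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
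\newtheorem{question}[theorem]{Question}
\newtheorem*{conj}{Conjecture}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[Tor-vanishing without rational Poincar\'e series]{Tor-vanishing and the Auslander--Reiten conjecture without rational Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local ring satisfies Tor-vanishing if two modules with only finitely many nonzero Tor modules cannot both have infinite projective dimension. Many proofs of this property rely on rationality of Poincar\'e series. We give a sharp criterion valid for every local ring: Tor-vanishing holds if the decomposable classes in the Koszul homology span a subspace whose dimension is at most half of the total, minus two. The same method proves Tor-vanishing for all Teter rings and for all nontrivial connected sums of Artinian Gorenstein rings of embedding dimension at least three, which answers two questions of Shekhar and Gupta. It also removes the generalized Golod hypothesis from a criterion of Lyle and Monta\~no.

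A second count proves the Auslander--Reiten conjecture for every local ring whose socle is not contained in the cube of the maximal ideal, for every local ring whose Koszul complex is formal and has homology with the same property, and for Gorenstein rings of codimension $c$ and multiplicity at most $4c-6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. One says that $R$ satisfies \emph{Tor-vanishing}, or is Tor-friendly, if $\Tor_i^R(M,N)=0$ for $i\gg0$ forces one of the finitely generated modules $M,N$ to have finite projective dimension. Hypersurfaces \cite{HW} and Golod rings \cite{Jo} have this property, while complete intersections of higher codimension do not \cite{Se}. Much of the work on it, for instance \cite{AINS1,AINS2,HSV,LM,SG}, is motivated by the following conjecture, which it implies.

\begin{conj}{\rm (Auslander--Reiten \cite{AR})}
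A finitely generated $R$-module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is free.
\end{conj}

For noncommutative Artin algebras the conjecture was recently disproved \cite{OA}. The commutative case remains open, and it is not settled in this article; see \cite{Ly} for recent progress on graded rings.

The usual route to Tor-vanishing passes through a common denominator for the Poincar\'e series of all $R$-modules, which exists when $R$ is generalized Golod. In this way Lyle and Monta\~no \cite[Theorem 4.3]{LM} proved Tor-vanishing for generalized Golod Artinian rings with $e\le 2c+\ell-4$. Here $e$ is the multiplicity, $c$ is the codimension and $\ell=\min\{i:\m^i=0\}$. For arbitrary Artinian rings they need a stronger inequality \cite[Theorem 4.2]{LM}. Shekhar and Gupta \cite{SG} proved Tor-vanishing for generalized Golod rings whose denominator does not vanish at $1$. They applied this to connected sums and Teter rings built from generalized Golod rings, and asked whether the hypothesis can be dropped.

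Our first result needs no information on Poincar\'e series. Let $h(R)$ be the total dimension of the Koszul homology of $R$. Let $\delta(R)$ be the dimension of its subspace of decomposable classes, that is, of products and matric Massey products (Definition \ref{dec}).

\begin{theoremx}\label{A}
A local ring $R$ satisfies Tor-vanishing in each of the following cases.
\begin{enumerate}
\item $h(R)\ge 2\delta(R)+3$.
\item Some $n\ge2$ members of a minimal generating set of $\m$ generate an ideal $I$ such that every ideal contained in $\m I$ can be generated by $n-2$ elements.
\end{enumerate}
\end{theoremx}

Both bounds are optimal (Example \ref{sharp}). The two statements are instances of a single criterion, Theorem \ref{crit}, which also gives the next result. Its parts (2) and (3) answer the two questions from \cite{SG}.

\begin{theoremx}\label{B}
\begin{enumerate}
\item Every Artinian local ring with $e\le 2c+\ell-4$ satisfies Tor-vanishing.
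\item Let $S$ and $T$ be Artinian Gorenstein local rings of length at least three with the same residue field. A connected sum $S\#T$ satisfies Tor-vanishing if and only if $\edim S+\edim T\ge3$.
\item If $S$ is an Artinian Gorenstein local ring and not a field, then $S/\soc S$ satisfies Tor-vanishing.
\end{enumerate}
\end{theoremx}

The conjecture can also be proved for many rings that fail Tor-vanishing. We say that $R$ has the \emph{Auslander--Reiten property} if $\Ext^i_R(M,M\oplus R)=0$ for $i\gg0$ implies $\pd_RM<\infty$. Huneke, \c{S}ega and Vraciu \cite{HSV} proved the conjecture when $\m^3=0$. It turns out that a single socle element outside $\m^3$ is enough, whatever the dimension or Loewy length of $R$.

\begin{theoremx}\label{C}
A local ring $R$ has the Auslander--Reiten property in each of the following cases.
\begin{enumerate}
\item $\soc R\not\subseteq\m^3$.
\item $R$ is Cohen--Macaulay of type $\tau$, and $e<4\tau$.
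\item $R$ is Cohen--Macaulay of type $\tau\notin\{2,3\}$, for instance Gorenstein, and $e\le4c-6$.
\end{enumerate}
\end{theoremx}

In particular, this covers all Gorenstein rings of multiplicity at most $14$. Part (1) can be transferred to the Koszul homology algebra.

\begin{theoremx}\label{D}
Assume that the Koszul complex of $R$ is a formal DG algebra, with homology $A$. If $\soc A\not\subseteq (A_{\ge1})^3$, then the Auslander--Reiten conjecture holds for $R$.
\end{theoremx}

As a consequence, the conjecture holds for standard graded algebras defined in degrees at least $t$ and of regularity at most $\max\{2,3t-5\}$ (Corollary \ref{graded}).

The proofs start from the observation that the tensor product of two Tor-independent syzygies lies in $\m^2$ times a free module. This is used in \cite[Lemma 4.1]{LM}, and our length counts descend from those in \cite{GP} and \cite{HSV}. We carry the observation to the derived category, where it can be tested against the Koszul complex, and we exploit its counterpart for $\Hom$. The closest precedent of Theorem \ref{A}(1) is the theorem of Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite[Theorem 5.3]{AINS1}. It requires Koszul homology classes that split off as a trivial extension, so that they have no products at all. Theorem \ref{B}(3) is close in spirit to that result.

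Section \ref{prelim} fixes notation and records some tools. The general criterion and Theorems \ref{A} and \ref{C} are proved in Section \ref{main}. Section \ref{appl} contains the proofs of Theorems \ref{B} and \ref{D}.

{\bf Rings are commutative, Noetherian and local, and modules are finitely generated, unless we say otherwise. Complexes are indexed homologically. We write $\lambda$ for length and $\mu$ for the minimal number of generators. A graded $k$-vector space is regarded as a complex of $R$-modules with zero differential.}

\section{Preliminaries}\label{prelim}

Our reference for DG algebras and resolutions is \cite{Av}.

\begin{definition}{\rm (Syzygies, curvature)}
Given a module $M$ with minimal free resolution $F$, put $\beta_j=\rk F_j$ and $M_j=\operatorname{Coker}(F_{j+1}\to F_j)$. Thus $M_0=M$, and $M_j\subseteq\m F_{j-1}$ for $j\ge1$. The curvature of $M$ is $\curv_RM=\limsup\beta_j^{1/j}$.
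\end{definition}

\begin{definition}\label{dec}{\rm (Decomposable classes, formality)}
Let $K$ be the Koszul complex on a minimal generating set of $\m$, and let $\n=\m\oplus K_{\ge1}$ be its augmentation ideal. A class in $\Ho_{\ge1}(K)=\Ho(\n)$ is decomposable if it lies in the kernel of
\[\Ho(\n)\longrightarrow\Ho(k\lo_K\n).\]
We write $\delta(R)$ for the dimension of this kernel, and put $h(R)=\dim_k\Ho(K)$. The algebra $K$ is formal if a chain of quasi-isomorphisms of associative DG rings links it to $\Ho(K)$.
\end{definition}

The decomposable classes are the matric Massey products \cite{GM}; this description is not used in the proofs. If $K$ is formal, they are the elements of $\Ho_{\ge1}(K)^2$.

\begin{definition}{\rm (Dilworth number)}
For a module $X$, let $D(X)$ be the supremum of $\mu(X')$ over all submodules $X'\subseteq X$. For a complex $Z$ put $D(Z)=\sum_iD(\Ho_i(Z))$.
\end{definition}

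The number $D(X)$ is at most $\lambda(X)$, does not increase on passing to subquotients, and is subadditive on short exact sequences. Hence, if $P$ is a bounded complex of free modules of total rank $\rho$, induction on its length gives
\begin{equation}\label{dil}
D(P\otimes_RZ)\le\rho\,D(Z).
\end{equation}

We shall use the following published results.

\begin{theorem}\label{known}
\begin{enumerate}
\item Hypersurfaces satisfy Tor-vanishing {\rm\cite[Theorem 1.9]{HW}}.
\item If $(Q,\mathfrak q)$ is singular and $f\in\mathfrak q^2$ is $Q$-regular, then $Q/(f)$ does not satisfy Tor-vanishing {\rm\cite[Proposition 3.8]{AINS2}}.
\item If $\edim R-\depth R\le3$, or if $R$ is Gorenstein of codimension $4$, then $R$ has the Auslander--Reiten property {\rm\cite{AINS2,Se}}.
\end{enumerate}
\end{theorem}

The next lemma is standard; compare \cite{AINS2}.

\begin{lemma}\label{red}
\begin{enumerate}
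\item Tor-vanishing implies the Auslander--Reiten property.
\item If $\Ext^p_R(M,M\oplus R)=0$ for $p>n$, then $\Ext^p_R(M,M_j)=0$ for $p>n+j$.
\item The Auslander--Reiten property descends to $R$ from a flat local extension, and from a quotient by a regular sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $X=M\oplus R$ and assume that $\Ext_R(M,X)$ is bounded. Let $U$ be the Matlis dual of $K\otimes_RX$, where $K$ is the Koszul complex. Then $U$ has homology of finite length and $M\lo_RU$ is bounded. Tor-vanishing, applied to $M$ and a high syzygy of $U$, shows that $M$ or $U$ has finite projective dimension. In the second case $X$ has finite injective dimension. So $R$ is Gorenstein, and again $\pd_RM<\infty$.

(2) Use induction on $j$ and the sequences $0\to M_{j+1}\to F_j\to M_j\to0$.

(3) The flat case is base change. Let $\mathbf x$ be a regular sequence and assume that $\Ext_R(M,M\oplus R)$ is bounded. By (2) we may replace $M$ by a high syzygy, so that $\mathbf x$ is $M$-regular. With $X=M\oplus R$, the module $\Ext_{R/\mathbf x}(M/\mathbf xM,X/\mathbf xX)\cong\Ext_R(M,X/\mathbf xX)$ is bounded, and $M/\mathbf xM$ has the same Betti numbers as $M$.
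\end{proof}

The following lemma lets us compute as if a Betti sequence were a geometric progression. The choice of weights is due to Patterson \cite{Pa}.

\begin{lemma}\label{mean}
Let $(\beta_j)$ be positive integers such that $\beta_{j+1}/\beta_j$ and $\beta_j/\beta_{j+1}$ are bounded, and put $r=\limsup\beta_j^{1/j}$. There is a linear functional $\E$ on the space of real sequences $a_j=O(\beta_j)$ such that
\[\E(\beta_j)=1,\qquad \E(a_{j+1})=r\,\E(a_j),\qquad \E(a_j)\ge0\ \text{ if }a_j\ge0\text{ for }j\gg0.\]
\end{lemma}

\begin{proof}
The series $\sum\beta_j\big((1+1/m)/r\big)^j$ diverges for each $m\ge1$. Put $w_0=1$, cut the natural numbers into consecutive blocks, and let $w_{j+1}=w_j(1+1/m)/r$ throughout the $m$-th block. Make each block so long that it contributes at least $1$ to $\sum w_j\beta_j$. Then $w_j/w_{j+1}\to r$. The series $\sum w_j\beta_jt^j$ converges for $0<t<1$ and tends to infinity as $t\to1$.

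Let $\E(a_j)$ be the limit of $\sum w_ja_jt^j\big/\sum w_j\beta_jt^j$ along an ultrafilter converging to $1$ from below. This functional is positive and vanishes on sequences that are $o(\beta_j)$. The shift formula follows because $w_{j-1}/w_j\to r$.
\end{proof}

\section{Main Results}\label{main}

We begin with the criterion behind all our results on Tor-vanishing. Unadorned tensor products are over $R$.

\begin{theorem}\label{crit}
Let $K$ be a bounded complex of free modules, of total rank $\kappa$. Let $W$ be a finite-dimensional graded $k$-vector space, and let
\[Y\longrightarrow\m K\xrightarrow{\ \alpha\ }W\]
be morphisms in the derived category of $R$, where $\Ho(Y)$ is finitely generated. Complete the composite to an exact triangle $Z\to Y\to W$. If $\dim_kW>\kappa+D(Z)$, then $R$ satisfies Tor-vanishing.
\end{theorem}

\begin{proof}
We may assume that $K$ lies in degrees $0,\dots,b$. Suppose that $M$ and $N$ have infinite projective dimension and that $\Tor^R(M,N)$ is bounded. Replacing $M$ by a syzygy, we assume $\Tor^R_i(M,N)=0$ for all $i>0$. Let $F$ and $G$ be the minimal free resolutions of $M$ and $N$. For $n>b$ put
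\[P=F_{\le n}\otimes G_{\le n},\qquad \bar P=(F_{\le n}/F_{\le b})\otimes(G_{\le n}/G_{\le b}).\]
Let $\rho$ and $\bar\rho$ be their total ranks. Both resolutions are infinite, so $\bar\rho/\rho\to1$ as $n\to\infty$. By minimality, $P\otimes W$ and $\bar P\otimes W$ have zero differential. We estimate in two ways the dimension of the image of the map
\[\theta\colon\Ho(P\otimes\m K)\longrightarrow\bar P\otimes W\]
induced by $\alpha$ and the projection $\pi\colon P\to\bar P$.

\emph{Step 1: the lower bound.} The cokernel of $\Ho(P\otimes Y)\to P\otimes W$ is a vector space which embeds in $\Ho(P\otimes Z)$, up to a shift. By \eqref{dil} its dimension is at most $\rho D(Z)$. As $\pi$ is surjective,
\begin{equation}\label{lower}
\rk\theta\ge\bar\rho\dim_kW-\rho\,D(Z).
\end{equation}

\emph{Step 2: a morphism killed by $\alpha$.} Put $C=M_{n+1}[n]\lo N_{n+1}[n]$. The inclusions $M_{n+1}[n]\subseteq\m F_{\le n}$ and $N_{n+1}[n]\subseteq\m G_{\le n}$ give a morphism
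\[\gamma\colon C\longrightarrow P\otimes(\m\lo\m)\longrightarrow P\otimes\m.\]
The composite $\m\lo\m K\to\m K\to W$ is zero. Indeed, if $X$ is a free resolution of $\m K$, then $\alpha$ is represented by a chain map $X\to W$, and this map kills $\m X$. Hence $\theta$ vanishes on the image of $\Ho(\gamma\otimes K)$.

\emph{Step 3: the modules $\Ho(C\otimes K)$ and $\Ho(P\otimes K)$ have the same image in $\Ho(\bar P\otimes K)$.} The morphism $C\to P$ factors through $M_{n+1}[n]\otimes G_{\le n}$. The cones of the two factors are $M_{n+1}[n]\lo N$ and $M\otimes G_{\le n}$. Since $\Tor_{>0}^R(M_{n+1},N)=0$, neither has homology above degree $n$. Therefore $\Ho_d(C\otimes K)\to\Ho_d(P\otimes K)$ is onto for $d>n+b$.

It remains to show that $\Ho_d(\pi\otimes K)=0$ for $d\le n+b$. For $d\le b$ the target is zero. Let $z\in P\otimes K$ be a cycle of degree $d$, where $b<d\le n+b$. The complex $F\otimes G\otimes K$ is quasi-isomorphic to $M\otimes N\otimes K$, so $z=\partial y$ for some $y\in F\otimes G\otimes K$ of degree at most $n+b+1$. A component of $y$ in $F_i\otimes G_j\otimes K$ with $i>n$ has $j\le b$, and one with $j>n$ has $i\le b$. Thus the image of $y$ in $(F/F_{\le b})\otimes(G/G_{\le b})\otimes K$ lies in the subcomplex $\bar P\otimes K$. So $\pi(z)$ is a boundary in $\bar P\otimes K$.

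\emph{Step 4: the upper bound.} Let $u\in\Ho(P\otimes\m K)$. By Steps 2 and 3 we can modify $u$, without changing $\theta(u)$, so that $\pi(u)$ lies in the kernel of
\[\Ho(\bar P\otimes\m K)\longrightarrow\Ho(\bar P\otimes K).\]
This kernel is a quotient of $\Ho(\bar P\otimes K/\m K)$, up to a shift, so its dimension is at most $\bar\rho\kappa$. Hence $\rk\theta\le\bar\rho\kappa$.

Together with \eqref{lower} this gives $\bar\rho(\dim_kW-\kappa)\le\rho D(Z)$. Letting $n\to\infty$, we get $\dim_kW\le\kappa+D(Z)$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{count}
Let $K$ and $\kappa$ be as above. Let $Y\to\m K\to W$ be morphisms in the derived category, where $\Ho(Y)$ has finite length and $W$ is any complex of $k$-vector spaces. Let $g$ be the dimension of the image of $\Ho(Y)\to\Ho(W)$. If $2g>\lambda(\Ho(Y))+\kappa$, then $R$ satisfies Tor-vanishing.
\end{corollary}

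\begin{proof}
Replace $W$ by its homology and project onto the image of $\Ho(Y)$. Now $\dim_kW=g$ and $D(Z)\le\lambda(\Ho(Z))=\lambda(\Ho(Y))-g$, so Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Let $K$ be the Koszul complex on $\nu=\edim R$ generators of $\m$, so that $\kappa=2^\nu$. Put $\Lambda=K/\m K$, $h=h(R)$ and $\delta=\delta(R)$. The differential induces an injection $\Lambda_{\ge1}\to\m K/\m^2K$. Hence the sequence $0\to\m K\to\n\to\Lambda_{\ge1}\to0$ gives an exact sequence
\[0\to\Lambda_{\ge1}[-1]\to\Ho(\m K)\to\Ho(\n)\to0,\]
and $\lambda(\Ho(\m K))=2^\nu+h-2$.

Take $Y=\m K$ and $W=(\m K/\m^2K)\oplus(k\lo_K\n)$, with the natural morphisms. The first summand of $W$ detects $\Lambda_{\ge1}[-1]$. So the kernel of $\Ho(Y)\to\Ho(W)$ embeds in the space of decomposable classes, and $g\ge2^\nu+h-2-\delta$. Thus
\[2g-\lambda(\Ho(Y))-\kappa\ge h-2-2\delta>0,\]
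and Corollary \ref{count} applies.

(2) Apply Theorem \ref{crit} with $K=R$, $Y=I$ and $W=I/\m I$. Here $\alpha$ is the composite of $\m\to\m/\m^2$ with a projection onto $W$. Then $Z=\m I$ and $\dim_kW=n>1+D(Z)$.
\end{proof}

\begin{example}\label{sharp}
Let $S=k[x_1,\dots,x_r]/(x_1,\dots,x_r)^2$ with $r\ge1$, and let $R=S[y]/(y^2)$. By Theorem \ref{known}(2), the ring $R$ does not satisfy Tor-vanishing. It has $h(R)=2h(S)$ and $\delta(R)=h(S)-1$, so $h(R)=2\delta(R)+2$. It also has $D(\m^2)=\mu(\m)-1$ and $e=2c+\ell-3$. Hence the bounds in Theorems \ref{A} and \ref{B}(1) cannot be relaxed.
\end{example}

We turn to self-extensions. In the next lemma and proposition, $R$ may also be a finite-dimensional connected graded-commutative $k$-algebra. In that case modules are graded, $\m=R_{\ge1}$, and $\Hom$ includes maps of all degrees. The proofs are the same.

\begin{lemma}\label{corner}
Assume $\Ext^p_R(M,M\oplus R)=0$ for $p>n$. For $j\ge2$ and $i>j+n$, regard $Y_{ij}=\Hom_R(M_i,M_j)$ as a submodule of $\Hom_R(F_i,F_{j-1})$. Then the following hold.
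\begin{enumerate}
\item The sequence $0\to\Hom_R(M_{i-1},M_j)\to\Hom_R(F_{i-1},M_j)\to Y_{ij}\to0$ is exact. In particular $\mu(Y_{ij})\le\beta_{i-1}\beta_j$.
\item Every map in $Y_{ij}$ has image in $\m M_j\subseteq\m^2F_{j-1}$.
\item $Y_{ij}$ contains $(\soc R)\Hom_R(F_i,F_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{red}(2), $\Ext^1_R(M_{i-1},M_j)=\Ext^i_R(M,M_j)=0$. This proves (1). So each map $M_i\to M_j$ extends to $F_{i-1}$, and (2) follows from $M_i\subseteq\m F_{i-1}$. For (3), minimality gives $\soc F_{j-1}\subseteq M_j$, and a map $F_i\to\soc F_{j-1}$ vanishes on $\m F_i\supseteq M_{i+1}$.
\end{proof}

\begin{proposition}\label{socle}
Assume that $\soc R\not\subseteq\m^3$ and that $R$ does not have the Auslander--Reiten property. Then $\m^3=0$ and $\dim_k\soc R=1$.
\end{proposition}

\begin{proof}
Let $M$ be as in Lemma \ref{corner}, with $\pd_RM=\infty$, and put $r_j=\beta_j/\beta_{j-1}$. Choose $z\in\soc R\setminus\m^3$. The vector space $z\Hom_R(F_i,F_{j-1})$ has dimension $\beta_i\beta_{j-1}$ and lies in $Y_{ij}$. It meets $\m Y_{ij}$ trivially, since $\m Y_{ij}\subseteq\m^3\Hom_R(F_i,F_{j-1})$. So it is a direct summand, and Lemma \ref{corner}(1) gives
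\begin{equation}\label{split}
Y_{ij}\cong k^{\beta_i\beta_{j-1}}\oplus Y'_{ij},\qquad \mu(Y'_{ij})\le\beta_{i-1}\beta_{j-1}(r_j-r_i).
\end{equation}
In particular $r_i\le r_j$ whenever $j\ge2$ and $i>j+n$. Therefore $\limsup r_i\le\inf_{j\ge2}r_j$, and the sequence $(r_j)$ converges. Its limit $r$ is at least $1$, because the $\beta_j$ are positive integers.

Suppose that $R$ is not Artinian. Let $\p\ne\m$ be a minimal prime, and let $\lambda_\p$ denote length after localization at $\p$. By Lemma \ref{corner}(1) and \eqref{split}, for $i\gg j$ we have
\[\beta_{i-1}\lambda_\p(M_j)=\lambda_\p(Y_{i-1,j})+\lambda_\p(Y_{ij})\le\lambda_\p(R)\big(\mu(Y'_{i-1,j})+\mu(Y'_{ij})\big).\]
Dividing by $\beta_{i-1}$ and letting $i\to\infty$ gives $\lambda_\p(M_j)\le2\lambda_\p(R)\beta_{j-1}(r_j-r)$. Thus $\lambda_\p(M_j)=o(\beta_j)$. This contradicts the equality $\lambda_\p(M_j)+\lambda_\p(M_{j+1})=\lambda_\p(R)\beta_j$.

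So $R$ is Artinian. Put $\tau=\dim_k\soc R$. By Lemma \ref{corner}(3) and \eqref{split},
\[(\tau-1)\beta_i\beta_{j-1}\le\lambda(Y'_{ij})\le\lambda(R)\beta_{i-1}\beta_{j-1}(r_j-r_i).\]
Hence $(\tau-1)r_i\le\lambda(R)(r_j-r_i)$, and in the limit $\tau=1$. Every nonzero ideal now contains $z$, so $\m^3=0$.
\end{proof}

\begin{proposition}\label{ineq}
Let $R$ be Artinian, of length $e$, embedding dimension $c$ and type $\tau$. Let $M$ be a nonfree module with $\Ext^p_R(M,M\oplus R)=0$ for $p\gg0$. Put $r=\curv_RM$ and $\sigma=(r+1)^2/r$. Then
\[e/\sigma\ge\tau\qquad\text{and}\qquad e/\sigma\ge c+3-\sigma.\]
\end{proposition}

\begin{proof}
The module $M$ has infinite projective dimension. Put $m_j=\lambda(M_j)$. We have $\beta_{j+1}\le e\beta_j$, and $\beta_{j-1}\le m_j\le e\beta_j$ for $j\ge2$, because $\soc F_{j-1}\subseteq M_j$. Let $\E$ be the functional from Lemma \ref{mean}. From $m_j+m_{j+1}=e\beta_j$ we get
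\begin{equation}\label{em}
\E(m_j)=\frac e{r+1}.
\end{equation}

Fix $j\ge2$. For $i\gg0$, Lemma \ref{corner}(1) gives $\lambda(Y_{i-1,j})+\lambda(Y_{ij})=\beta_{i-1}m_j$. So $\E$, applied in the index $i$, takes the value $m_j/(r+1)$ on $\lambda(Y_{ij})$. The same lemma gives
\[\tau\beta_i\beta_{j-1}\le\lambda(Y_{ij})=\mu(Y_{ij})+\lambda(\m Y_{ij})\le\beta_{i-1}\beta_j+\beta_i\,\lambda(\m^2M_j).\]
Applying $\E$ in the index $i$, we obtain
\begin{equation}\label{two}
\tau\beta_{j-1}\le\frac{m_j}{r+1}\le\frac{\beta_j}r+\lambda(\m^2M_j).
\end{equation}
Now apply $\E$ in the index $j$. The left inequality becomes $\tau/r\le e/(r+1)^2$, which is the first assertion.

The kernel of the surjection $\m^2F_j\to\m^2M_j$ contains $\m M_{j+1}$. Therefore
\[\lambda(\m^2M_j)\le(e-1-c)\beta_j-(m_{j+1}-\beta_{j+1}).\]
Substituting this in \eqref{two} and applying $\E$ yields
\[\frac e{(r+1)^2}+\frac{er}{r+1}\le e-1-c+r+\frac1r.\]
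The left side equals $e-e/\sigma$, and $r+1/r=\sigma-2$. This is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) By Proposition \ref{socle} we may assume $\m^3=0$ and $\dim_k\soc R=1$. Then $D(\m^2)\le1$. If $\edim R\ge3$, apply Theorem \ref{A}(2) with $I=\m$, and then Lemma \ref{red}(1). Otherwise apply Theorem \ref{known}(3).

(2), (3) Enlarge the residue field and factor out a minimal reduction of $\m$. This preserves $e$, $c$ and $\tau$, so by Lemma \ref{red}(3) we may assume that $R$ is Artinian. Suppose that $M$ is as in Proposition \ref{ineq}, and put $y=e/\sigma$. Since $\sigma\ge4$ and $y\ge\tau$, we get $e\ge4\tau$. This proves (2).

Since $\sigma+y\ge c+3$, we also have
\begin{equation}\label{four}
e=\sigma y\ge4c-4+(\sigma-4)(y-4).
\end{equation}
If $\tau\ge4$, then $y\ge4$, and so $e\ge4c-4$.

Let $\tau=1$. The exact duality $\Hom_R(-,R)$ shows that $N=\Hom_R(M,R)$ satisfies the same hypotheses as $M$, and that $\Tor^R_p(M,N)=0$ for $p\gg0$. Interchanging the two modules if necessary, assume $r\le r'=\curv_RN$. For fixed $j$ and $i\gg0$ we have
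\[\lambda(M_i\otimes N_j)+\lambda(M_{i+1}\otimes N_j)=\beta_i\lambda(N_j),\qquad\lambda(M_i\otimes N_j)\ge\beta_i\,\mu(N_j).\]
Applying $\E$ in the index $i$ gives $\lambda(N_j)\ge(r+1)\mu(N_j)$. By \eqref{em} for the module $N$, it follows that $e\ge(r+1)(r'+1)\ge(r+1)^2$. This says that $y\ge r$.

If $y\ge4$, then \eqref{four} again gives $e\ge4c-4$. If $y<4$, then $1\le r<4$ and
\[(\sigma-4)(4-y)\le\frac{r-1}r\cdot(r-1)(4-r)\le\frac34\cdot\frac94<2.\]
In all cases $e>4c-6$, which proves (3).
\end{proof}

\section{Applications}\label{appl}

We first apply the criterion to the rings in Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $J\subseteq\m^2$ be an ideal, and put $a=\lambda(\m^2/J)$ and $b=\lambda(\m J)$. Then $\m^{2+a}\subseteq J$ and $\m^{b+1}J=0$, so $\ell\le a+b+3$. Hence
\[\mu(J)=\lambda(\m^2)-a-b\le(e-1-c)-(\ell-3)\le c-2.\]
Theorem \ref{A}(2) applies with $I=\m$.
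\end{proof}

The next lemma rests on a computation of Levin and Avramov \cite{LA}.

\begin{lemma}\label{LA}
Let $(S,\mathfrak q)$ be an Artinian Gorenstein ring with $\mathfrak q^2\ne0$ and $\soc S=(s)$. Let $K$ be the Koszul complex on minimal generators $x_1,\dots,x_\nu$ of $\mathfrak q$. There is a subcomplex $E$ with $sK\subseteq E\subseteq\mathfrak qK$ such that $E/sK$ is a graded vector space of dimension $2^\nu-1$ which $\partial$ maps injectively to $sK$. In particular $\lambda(\Ho(E))=1$.
\end{lemma}

\begin{proof}
By Matlis duality there are elements $u_j\in(0:\mathfrak q^2)\subseteq\mathfrak q$ with $x_ju_j=s$ and $x_iu_j=0$ for $i\ne j$. Let $\xi_I$ denote the standard basis elements of $K$. For each proper subset $I$ of $\{1,\dots,\nu\}$, choose $j\notin I$ and put $y_I=u_j\xi_j\xi_I$. Then $\partial y_I=s\xi_I$ and $\mathfrak qy_I\subseteq sK$. As $\partial(sK)=0$, the complex $E=sK+\sum_ISy_I$ has the required properties.
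\end{proof}

Let $S$ and $T$ be Artinian Gorenstein rings with residue field $k$. Recall that a connected sum $S\#T$ is obtained from $S\times_kT$ by identifying a generator of $\soc S$ with a generator of $\soc T$, and that it is Gorenstein \cite{AAM}.

\begin{proof}[Proof of Theorem \ref{B}(2)]
Put $R=S\#T$, $p=\edim S$ and $q=\edim T$. Let $\a$ and $\b$ be the images in $R$ of the maximal ideals of $S$ and $T$. Then
\[\m=\a+\b,\qquad\a\b=0,\qquad\a\cap\b=\soc R=(s)\subseteq\m^2.\]
If $p=q=1$, then $R$ is Gorenstein of codimension two, hence a complete intersection. It fails Tor-vanishing by Theorem \ref{known}(2).

Assume $p+q\ge3$. Minimal generators of $\a$ and of $\b$ together form a minimal generating set of $\m$. Let $K$ be the Koszul complex on this set. It has a basis $\xi_I\eta_J$, where the $\xi_i$ correspond to the generators of $\a$ and the $\eta_j$ to those of $\b$. Because $\a\b=0$, the elements
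\begin{equation}\label{cycles}
\partial(\xi_I)\eta_J\quad(I\ne\emptyset)\qquad\text{and}\qquad\xi_I\partial(\eta_J)\quad(J\ne\emptyset)
\end{equation}
are cycles of $\m K$. They are linearly independent in $\m K/\m^2K$, and their number is $v=2^{p+q+1}-2^p-2^q$.

We have $\m/(s)=\a/(s)\oplus\b/(s)$. Tensor the exact sequence
\[0\to\a/(s)\to R/\b\to k\to0\]
with $K$. The connecting morphism $(K/\m K)[-1]\to\a K/sK$ in the derived category sends $\xi_I\eta_J$ to the class of $\partial(\xi_I)\eta_J$. The same can be done with $\a$ and $\b$ interchanged. We obtain a graded vector space $V$ of dimension $v$ and a morphism $V\to\m K/sK$ which sends a basis of $V$ to the classes of the cycles \eqref{cycles}.

Let $E$ be the subcomplex given by Lemma \ref{LA} for $R$. Pull the triangle $E\to\m K\to\m K/E$ back along the composite $V\to\m K/sK\to\m K/E$. This gives a triangle $E\to Y\to V$ and a compatible morphism $Y\to\m K$. The elements \eqref{cycles} are cycles already in $\m K$, so the connecting map $V\to\Ho(E)[1]$ is zero. Thus $\lambda(\Ho(Y))=v+1$, and the image of $\Ho(Y)$ in $\Ho(\m K)$ contains the classes of all the cycles \eqref{cycles}.

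In Corollary \ref{count} take $W=\m K/\m^2K$. Then $g\ge v$, and
\[2g-\lambda(\Ho(Y))-2^{p+q}\ge(2^p-1)(2^q-1)-2>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Put $R=S/\soc S$ and $\nu=\edim S$. If $\nu=1$, use Theorem \ref{known}(1). Let $\nu\ge2$ and keep the notation of Lemma \ref{LA}. As $s\in\mathfrak q^2$, the complex $\bar K=K/sK$ is the Koszul complex on a minimal generating set of $\m$. Since $s\mathfrak q=0$, the exact sequence
\[0\to sK\to\mathfrak qK\to\m\bar K\to0\]
consists of complexes of $R$-modules. It gives a morphism $\m\bar K\to sK[1]$ in the derived category of $R$. Put
\[Y=(E/sK)\oplus\Lambda_{\ge1}[-1],\qquad W=sK[1]\oplus(\m\bar K/\m^2\bar K),\]
where $\Lambda=\bar K/\m\bar K$. Map $Y$ to $\m\bar K$ by the inclusion on the first summand, and by the connecting morphism of $0\to\m\bar K\to\bar K\to\Lambda\to0$ on the second.

On homology, the first summand of $Y$ maps injectively to $sK[1]$. The second maps to the classes of the elements $\partial\xi_I$. These lift to cycles of $\mathfrak qK$, so they go to zero in $sK[1]$, and they are independent in $\m\bar K/\m^2\bar K$. Hence $g=\lambda(\Ho(Y))=2^{\nu+1}-2>2^\nu$, and Corollary \ref{count} applies.
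\end{proof}

\begin{example}
Let $S$ be an Artinian Gorenstein $k$-algebra for which the Poincar\'e series $P^S_k(t)$ is transcendental \cite{Bo}, and let $R=S\#k[x]/(x^3)$. The formulas of \cite{AAM,LA} give $1/P^R_k(t)=1/P^S_k(t)-t$. So $R$ satisfies Tor-vanishing although its Poincar\'e series is not rational.
\end{example}

We now prove Theorem \ref{D}. The point is that a DG module without first self-extensions, over an algebra with zero differential, is the total complex of a complex of graded modules. Rigidity of DG modules was used in a related way by Nasseh and Sather-Wagstaff \cite{NS}.

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$. It suffices to show that $\pd_RM<\infty$, so suppose not. Let $K$ be the Koszul complex and put $A_+=A_{\ge1}$. For $L=M$ and for $L=R$ we have
\[\mathbf R\!\Hom_K(K\otimes M,K\otimes L)\simeq K\otimes\Hom_R(M,L).\]
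The homology of this complex has finite length and lies in nonnegative degrees.

Formality gives an equivalence between the derived categories of $K$ and $A$. Let $X$ be the minimal semifree DG $A$-module corresponding to $K\otimes M$. It has $\beta_j$ basis elements in degree $j$, and $\partial X\subseteq A_+X$. The spaces $\Ho(X)$, $\Ho(\Hom_A(X,X))$ and $\Ho(\Hom_A(X,A))$ are finite-dimensional, and $\Ho_{-1}(\Hom_A(X,X))=0$.

\emph{Step 1: an automorphism which rescales $\partial$.} The differential of $A$ is zero, so $\partial$ is $A$-linear. We construct a degree-preserving $A[[s]]$-linear automorphism $g$ of $X[[s]]$ with
\begin{equation}\label{gauge}
g\partial=(1+s)\partial g.
\end{equation}
Start with $g=1$, and suppose $g^{-1}(1+s)\partial g\equiv\partial+s^m\phi\pmod{s^{m+1}}$ for some $m\ge1$. The left side has square zero, so $\phi$ is a cycle of degree $-1$ in $\Hom_A(X,X)$. Write $\phi=\partial\psi-\psi\partial$. Replacing $g$ by $g(1-s^m\psi)$ removes the term $s^m\phi$. These corrections converge to a solution of \eqref{gauge}.

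\emph{Step 2: a complex of graded modules.} Extend scalars from $k$ to an algebraic closure of $k((s))$, keeping the notation. The homology groups above remain finite-dimensional. Indeed, the second argument $X$ in $\Hom_A(X,X)$ can be replaced by a finite-dimensional truncation, and then all complexes involved are finite-dimensional in each degree.

The generalized eigenspaces of $g$ are graded direct summands of the $A$-module $X$, so they are free. By \eqref{gauge}, the map $\partial$ multiplies eigenvalues by $1+s$, which has infinite order. Choosing a representative for each coset of the group generated by $1+s$, we obtain a decomposition
\[X=\bigoplus_{n\in\mathbb Z}T_n,\qquad\partial T_n\subseteq A_+T_{n-1}.\]
Thus, up to shifts of degree, $T$ is a minimal complex of graded free $A$-modules. Its total homology is finite-dimensional.

Choose $n_0$ such that $\Ho_n(T)=0$ for $n\le n_0$. A nonzero homogeneous element of least degree in $\bigoplus_{n\le n_0}T_n$ would be a cycle outside $A_+X$, and so not a boundary. Hence $T_n=0$ for $n\le n_0$. If $T_{n-1}$ is finite-dimensional, then so is $T_n/\partial T_{n+1}$, and therefore $T_n$ is finitely generated. By induction every $T_n$ has finite rank.

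\emph{Step 3: conclusion.} For $m\gg0$ the complex $T_{\ge m}$ is a minimal free resolution of a graded $A$-module $C$. It is infinite, because $X$ has infinite rank. The complex $T$ is quasi-isomorphic to a finite-dimensional one, so the sums of the groups $\Ext^p_A(T,T)$ and of the groups $\Ext^p_A(T,A)$ are $\Ho(\Hom_A(X,X))$ and $\Ho(\Hom_A(X,A))$. These groups therefore vanish for $p\gg0$. Since $C[m]$ differs from $T$ by the finite free complex $T_{<m}$, we get $\Ext^p_A(C,C\oplus A)=0$ for $p\gg0$.

Proposition \ref{socle} now shows that $A_+^3=0$ and that $\soc A$ is one-dimensional. These conditions do not depend on the ground field. Hence $\delta(R)=\dim_kA_+^2\le1$. If $h(R)\ge5$, then $R$ has the Auslander--Reiten property by Theorem \ref{A}(1) and Lemma \ref{red}(1). If $h(R)\le4$, then $\edim R-\depth R\le3$, since $A_i\ne0$ for $0\le i\le\edim R-\depth R$. Then Theorem \ref{known}(3) applies. In both cases $\pd_RM<\infty$, a contradiction.
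\end{proof}

\begin{corollary}\label{graded}
Let $Q$ be a standard graded polynomial ring over a field, and let $I$ be a homogeneous ideal generated in degrees at least $t\ge2$. If $\reg(Q/I)\le\max\{2,3t-5\}$, then the Auslander--Reiten conjecture holds for the localization $R$ of $Q/I$ at the irrelevant ideal.
\end{corollary}

\begin{proof}
Suppose $\reg(Q/I)\le2$. Enlarge the field and factor out a maximal regular sequence of linear forms. The quotient has depth zero and the same regularity, so it has a nonzero socle element of degree at most $2$. Apply Theorem \ref{C}(1) and Lemma \ref{red}(3).

Suppose $\reg(Q/I)\le3t-5$, and put $A=\Tor^Q(Q/I,k)$. Define the level of a bihomogeneous class as its internal degree minus its homological degree. All levels in $A_{\ge1}$ lie between $t-1$ and $3t-5$. In particular $(A_{\ge1})^3=0$.

By Kadeishvili's theorem \cite{Ka}, the Koszul complex is quasi-isomorphic to $A$ equipped with a strictly unital $A_\infty$-structure. Its operations $m_n$ have homological degree $n-2$ and internal degree $0$. For $n\ge3$, a value of $m_n$ on classes in $A_{\ge1}$ has level at least
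\[n(t-1)-(n-2)\ge3t-4,\]
so it is zero. Thus the Koszul complex is formal, and Theorem \ref{D} applies.
\end{proof}

\begin{corollary}
Every Gorenstein local ring of multiplicity at most $14$ has the Auslander--Reiten property.
\end{corollary}

\begin{proof}
If $c\le4$, use Theorem \ref{known}(3). If $c\ge5$, then $14\le4c-6$, and Theorem \ref{C}(3) applies.
\end{proof}

\subsection{Recovering old results}
Several earlier theorems are special cases of the above.
\begin{enumerate}
\item A singular Golod ring other than a hypersurface has $\delta(R)=0$ and $h(R)\ge3$. So it satisfies Tor-vanishing by Theorem \ref{A}(1), as first shown in \cite{Jo}.
\item An Artinian Gorenstein ring with $\m^3=0$ and $\edim R\ge3$ satisfies Tor-vanishing by Theorem \ref{A}(2). This is due to Huneke and Jorgensen \cite{HJ}.
\item If $\m^3=0$, then $\soc R\not\subseteq\m^3$. So Theorem \ref{C}(1) shows that the conjecture holds for $R$, as in \cite{HSV}.
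\item For generalized Golod rings, the three parts of Theorem \ref{B} are results of \cite{LM} and \cite{SG}.
\end{enumerate}

\begin{remark}
Shekhar and Gupta also ask whether one of two Tor-independent modules always has curvature at most $1$. The construction in \cite[Proposition 3.7]{AINS2} shows that this fails. Let $S=k[x,y]/(x,y)^2$ and $R=S\otimes_kS$. The modules $k\otimes_kS$ and $S\otimes_kk$ are Tor-independent, and both have curvature $2$. The Auslander--Reiten property nevertheless holds for $R$, by Theorem \ref{C}(1).
\end{remark}

Formality is essential to our proof of Theorem \ref{D}, and the Gorenstein duality is essential to the case $\tau=1$ of Theorem \ref{C}(3). This leaves two questions.

\begin{question}
Does the Auslander--Reiten conjecture hold for every local ring whose Koszul homology $A$ satisfies $(A_{\ge1})^3=0$?
\end{question}

\begin{question}
Does every Cohen--Macaulay ring of type $2$ or $3$ with $e\le4c-6$ have the Auslander--Reiten property?
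\end{question}

\end{document}
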